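\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Compact}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Pure $C^*$-algebras and inclusions of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a $C^*$-subalgebra of $A$ that is the range of a conditional expectation of finite Pimsner--Popa index. We prove that $A$ is pure, in the sense of Winter, if and only if $B$ is pure, and we prove the same for the Global Glimm Property. The algebras need not be simple, unital, separable or exact, and the expectation need not have a quasi-basis. More generally, both properties are transported by every full $C^*$-correspondence of finite numerical index. The main tool is a general position theorem for closed right ideals.
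\end{abstract}

\section{Introduction}

Let $A$ be a $C^*$-algebra and let $\Cu(A)$ be its Cuntz semigroup. Following Winter \cite{Winter}, one calls $A$ \emph{pure} if $\Cu(A)$ is almost unperforated and almost divisible. The first condition is strict comparison of positive elements, and the second says that Cuntz classes can be cut into nearly equal parts. Pure $C^*$-algebras are the counterparts of von Neumann algebras without a type I summand. They include all $\mathcal Z$-stable algebras, all purely infinite algebras, and many reduced group $C^*$-algebras; see \cite{APTV}.

Suppose next that $B\subseteq A$ is the range of a conditional expectation $E$ of \emph{finite Pimsner--Popa index}, so that for some constant $\kappa$,
\[
a\le \kappa E(a)\qquad\text{for all } a\in A_+ .
\]
Having no type I summand is a property that passes both ways across such an inclusion of von Neumann algebras. We shall settle the corresponding problem for $C^*$-algebras: \emph{$A$ is pure if and only if $B$ is pure}. No further hypothesis is needed. See Theorem~\ref{main}.

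The closest earlier result that we know is due to Bell \cite[Theorem C]{Bell}. He considers unital algebras with a faithful $E$-invariant trace that generates a factor, and shows that strict comparison by that one trace passes from $B$ to $A$ when $B$ is infinite-dimensional. The algebras in his theorem are necessarily simple and monotracial. Pureness of certain crossed products is established in \cite{ABMPS}. For non-simple algebras, permanence questions of this sort have been difficult even for the inclusion of an algebra in its crossed product by $\mathbb Z/2$; compare the questions of Pasnicu and Phillips about pure infiniteness in \cite{PP}.

Our proof has the same outline as Bell's. We compare two elements of $A$ up to a remainder of small rank, and then use comparison in $B$ to dispose of the remainder. But there is no factor in which to carry out the first step, since we must treat all quasitraces at once. In the second step, the ideals of $A$ and $B$ need not correspond to one another, and $A$ need not be finitely generated over $B$.

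In Section~\ref{sec-gp} we show that, given the Global Glimm Property, any two closed right ideals can be made almost orthogonal while hardly changing the two-sided ideals that they generate. For purely infinite algebras this amounts to the recent theorem that such algebras are strongly purely infinite \cite{OAI}, which we do not use. We extend the statement to correspondences, and deduce that the Global Glimm Property passes across inclusions of finite index. Section~\ref{sec-ranks} shows that a uniform version of the property suffices for comparison up to a small remainder. The remainder is absorbed in Section~\ref{sec-pure}, and Section~\ref{sec-ex} records two consequences.

\section{Background and Notation}

Ideals and right ideals are always closed. For $a\ge 0$ in a $C^*$-algebra $D$ we put $\her(a)=\ol{aDa}$. The notation $a\lhd b$ means that $a$ and $b$ are positive contractions with $ba=a$. For an ideal $J$, we denote by $z_J$ the central projection with $J^{**}=(1-z_J)D^{**}$. Representations and completely positive maps are extended normally to biduals, and entrywise to matrices, without comment.

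\subsection{The Cuntz Semigroup}

We refer to \cite[Section 2]{APTV} for the Cuntz semigroup, the relations $\precsim$ and $\ll$, and the sources of the facts listed here. For $x\in\Cu(D)$, the function $\lambda\mapsto\lambda(x)$ on the cone of all functionals $\lambda\colon\Cu(D)\to[0,\infty]$ is denoted by $\wh x$.

We shall often use R{\o}rdam's lemma \cite{Rordam}. If $\|a-b\|\le\eps$ then $(a-\eps)_+\precsim b$; and if $a\precsim b$, then every positive element of $\her((a-\eps)_+)$ has the form $t^*t$ with $t\in\ol{bD}$. The following hold in every Cuntz semigroup.
\begin{enumerate}
\item[(O5)] If $u+v\le x$, $u'\ll u$ and $v'\ll v$, there is $t\ge v'$ with $u'+t\le x\le u+t$.
\item[(O6)] If $x'\ll x\le y_1+y_2$, there are $s_i\le x,y_i$ with $x'\ll s_1+s_2$.
\item[(O7)] If $s_i'\ll s_i\le t$ for $i=1,2$, there is $s$ with $s_1',s_2'\ll s\le t,\ s_1+s_2$.
\item[(F1)] If $x'\ll x$, $\wh x\le\wh y$ and $0<\gamma<1$, then $\gamma\wh{x'}\le\wh{y'}$ for some $y'\ll y$.
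\item[(F2)] If $x'\ll x$ and $\wh x\le\gamma\wh y$ with $0<\gamma<1$, then $(k+1)x'\le ky$ for some $k\ge1$.
\end{enumerate}

\begin{theorem}[Edwards' condition; {\cite[Theorem 5.3]{APRT}}]\label{edwards}
For every functional $\lambda$ and all $x,y\in \Cu(D)$,
\[
\sup\{\lambda(w): w\le x,y\}=\inf\{\lambda_1(x)+\lambda_2(y):\lambda=\lambda_1+\lambda_2\}.
\]
\end{theorem}

Write $x<_sy$ if $(k+1)x\le ky$ for some $k$. The algebra $D$ is \emph{$(m,n)$-pure} if
\begin{enumerate}[\rm (a)]
\item $x<_sy_0,\dots,y_m$ implies $x\le y_0+\dots+y_m$, and
\item for all $x'\ll x$ and $k\ge1$ there is $y$ with $ky\le x$ and $x'\le(k+1)(n+1)y$.
\end{enumerate}
It is \emph{pure} if it is $(0,0)$-pure.

\begin{theorem}[\cite{APTV}]\label{reduction}
Every $(m,n)$-pure $C^*$-algebra is pure.
\end{theorem}

\subsection{Right Ideals and Their Supports}

The spectrum $\wh D$ is locally compact, although not necessarily Hausdorff. For $x\in D$ and $\eps>0$ the set $\{\pi:\|\pi(x)\|\ge\eps\}$ is compact. A closed subset of a compact set is compact, but the intersection of two compact sets need not be.

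Let $N$ be a right ideal, with open projection $p_N\in D^{**}$. In a representation $\pi$, the elements of the range of $\pi(p_N)$ are called \emph{vectors of $N$}. For $e\ge0$ we write $p_e$ for the open projection of $\ol{eD}$. The \emph{support} of $N$, or of an element of $D$, is the open set of those $\pi\in\wh D$ that do not annihilate it, and we say that it \emph{covers} each subset of its support.

A positive contraction $e$ \emph{peaks} on $K\subseteq\wh D$ if $\pi(e)$ has a nonzero fixed vector for every $\pi\in K$. If $N$ covers a compact set $K$, then by functional calculus $N$ contains arbitrarily long chains $e_0\lhd e_1\lhd\dots\lhd e_n$ of elements that peak on $K$.

\begin{lemma}\label{form}
Let $(y_i)$ be an increasing net of self-adjoint multipliers of $D$, possibly constant. Let $N$ be a right ideal and let $K\subseteq\wh D$ be compact. Suppose that for every $\pi\in K$ there are an index $i$ and a vector $\zeta$ of $N$ with $\langle\pi(y_i)\zeta,\zeta\rangle>0$. Then there are an index $i$ and a right ideal $N'\subseteq N$ covering $K$ such that $p_{N'}y_ip_{N'}\ge0$.
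\end{lemma}

\begin{proof}
For positive $f\in N$, the support of $g=(fy_if)_+$ consists of those $\pi$ for which $\ol{fD}$ has a vector $\zeta$ with $\langle\pi(y_i)\zeta,\zeta\rangle>0$. These open sets form an upward directed cover of $K$, so one of them contains $K$. Since $(fg)^*y_i(fg)=g^3$, we may take $N'=\ol{fgD}$.
\end{proof}

\subsection{The Global Glimm Property}

The algebra $D$ has the \emph{Global Glimm Property} if, whenever a right ideal $N$ covers a compact set $K$, there is $w\in N\cap N^*$ that covers $K$ and satisfies $w^2=0$. The property passes to quotients. We need two results of Thiel and Vilalta.

\begin{theorem}[\cite{TV}]\label{tv}
\begin{enumerate}[\rm (a)]
\item $D$ has the Global Glimm Property if and only if for all $x'\ll x$ in $\Cu(D)$ there are $y\in\Cu(D)$ and $n\in\mathbb N$ with $2y\le x$ and $x'\le ny$.
\item If $D$ has the Global Glimm Property, and if right ideals $N_1$ and $N_2$ both cover a compact set $K$, then there is a contraction $\tau\in N_1\cap N_2^*$ with $\|\pi(\tau)\|=1$ for all $\pi\in K$.
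\end{enumerate}
\end{theorem}

Part (b) is a concrete form of their theorem that $\Cu(D)$ is ideal-filtered. That theorem gives a positive $c\in D\otimes\Compact$ which covers $K$ and is Cuntz below an element of each $N_i$. For small $\eps$, write $(c-\eps)_+=t_i^*t_i$ with $t_it_i^*\in N_i$, and normalize $t_1t_2^*$ by functional calculus.

Part (a) shows that pure algebras have the Global Glimm Property. Both properties depend only on the Cuntz semigroup, and so are Morita invariant.

\subsection{Finite Index}

\begin{definition}\label{def-index}
We say that $A$ has \emph{finite index over $B$}, with bound $\kappa\ge1$, if we are given a $*$-homomorphism $\varphi\colon B\to M(A)$ and a completely positive $B$-bimodule map $E\colon A\to B$ such that $\|E\|\le\kappa$ and $\varphi E-\id$ is completely positive.
\end{definition}

We suppress $\varphi$, and so write $a\le E(a)$ for $a\geq 0$. This inequality makes $\varphi$ nondegenerate, and it persists in the biduals. Finite index is transitive, by composition of the maps $E$. It is preserved, with the same bound, when $A$ is replaced by one of its ideals, when both algebras are tensored with $\Compact$, and when both are replaced by their algebras of bounded sequences.

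Frank and Kirchberg \cite[Theorem 1]{FK} showed that if $E\colon A\to B$ is a conditional expectation of finite Pimsner--Popa index, then $\kappa E-\id$ is completely positive for some $\kappa$. So $A$ has finite index over $B$. To go in the other direction we use correspondences.

By a theorem of Clare, Crisp and Higson \cite[Theorem 3.10]{CCH}, a correspondence $X$ from $B$ to $C$ has a \emph{local adjoint} exactly when it carries a compatible left $B$-valued inner product whose matrix norms are uniformly equivalent to those of $X$. This is the same as having finite numerical index in the sense of Kajiwara, Pinzari and Watatani \cite{KPW}; see \cite[Section 3.7]{CCH}. We write $\theta_{\xi,\eta}\in\Compact(X)$ for the rank-one operators.

\begin{lemma}\label{dual}
\begin{enumerate}[\rm (a)]
\item If a correspondence $X$ from $B$ to $C$ has a local adjoint, then $\Compact(X)$ has finite index over $B$.
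\item Let $A$ have finite index over $B$ with bound $\kappa$. Let $F$ be the space $A$ with the $B$-valued inner product $E(a^*a')$. Then $\Compact(F)$ has finite index over $A$ with bound $\kappa$, and hence also has finite index over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formula $\theta_{\xi,\eta}\mapsto{}_B\langle\xi,\eta\rangle$ defines a completely bounded bimodule map $\Compact(X)\to B$ \cite[Lemma 3.18]{CCH}. Positive matrices over $\Compact(X)$ are limits of sums of matrices $[\theta_{\xi_i,\xi_j}]$, so the map is completely positive. If $h=[{}_B\langle\xi_i,\xi_j\rangle]$, then the column $(h+\eps)^{-1/2}(\xi_i)$ has left norm at most one. Its right norm is therefore at most a constant $c$, and so $[\theta_{\xi_i,\xi_j}]\le c^2h$. Multiply the map by $c^2$.

(b) We have $\|a\|\le\|a\|_F\le\kappa^{1/2}\|a\|$ for all matrices $a$ over $A$. So (a) applies to the left inner product $aa'^*$. The resulting map is contractive, and $c^2=\kappa$.
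\end{proof}

\section{General Position}\label{sec-gp}

\subsection{Two Right Ideals}

\begin{proposition}\label{gp}
Let $B$ have the Global Glimm Property. Let $M$ and $N$ be right ideals that cover compact sets $K$ and $L$ respectively, and let $\delta>0$. There are right ideals $M'\subseteq M$ and $N'\subseteq N$, covering $K$ and $L$, with $\|p_{M'}p_{N'}\|\le\delta$.
\end{proposition}

\begin{proof}
It suffices to find $M'\subseteq M$ covering $K$ such that
\begin{equation}\label{star}
\text{for each $\sigma\in L$ there is a vector $\zeta$ of $N$ with } \|\sigma(p_{M'})\zeta\|<\delta\|\zeta\| .
\end{equation}
Indeed, we may then choose $e'\lhd e$ in $M'$ covering $K$, obtain $N'$ from Lemma~\ref{form} applied to $\delta^2-e^2$, and replace $M'$ by $\ol{e'B}$. We assume $\delta\le1/2$ and proceed in three steps.

\emph{Step 1: $M$ contains a projection $p$ that covers $K$.}
Let $f\in N$ peak on $L$, and put $h=pf^2p$. Choose a square-zero $w\in\her((h-\delta^2/2)_+)$ covering the compact set $\{\sigma:\|\sigma(h)\|\ge\delta^2\}$, and let $r\in C^*(w^*w)$ peak on that set. For $\pi\in K$, the operator $\pi(r)$ kills a nonzero vector of $pB$: any vector if $\pi(w)=0$, and any vector in the range of $\pi(w)$ otherwise. Lemma~\ref{form} gives $M'\subseteq pB$ covering $K$ with $\|rp_{M'}\|\le\delta/2$.

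Let $\sigma\in L$. If $\|\sigma(h)\|<\delta^2$, then a nonzero vector fixed by $\sigma(f)$ satisfies \eqref{star}. Otherwise let $\rho\ne0$ be fixed by $\sigma(r)$. It lies in the spectral subspace of $\sigma(h)$ for $[\delta^2/2,1]$, so $\rho=\sigma(h)\alpha$ for some $\alpha$. The vector $\zeta=\sigma(f^2p)\alpha$ has $\sigma(p)\zeta=\rho$, and hence
\[
\|\sigma(p_{M'})\zeta\|=\|\sigma(p_{M'}r)\rho\|\le\tfrac\delta2\|\zeta\| .
\]

\emph{Step 2: $K=L$.}
Choose $e_0\lhd e_1\lhd e_2$ in $M$ covering $K$, and a square-zero $w\in\her(e_0)$ covering $K$. By Theorem~\ref{tv}(b) there are $f_0\lhd f$ in $N$, covering $K$, with $f\precsim ww^*$. Let $I$ be the ideal generated by $(e_2(\delta^2-f^2)e_2)_+$, and let $Z\subseteq\wh B$ be the spectrum of $B/I$. For $\pi\notin Z$ there is a vector $\xi$ of $M$ with $\|\pi(f)\xi\|<\delta\|\xi\|$.

In $B/I$ we have $\delta^2e_2^2\le e_2f^2e_2$, and so $e_2\precsim ww^*$. Working in this quotient, choose $v$ in the right ideal generated by $w$ with $v^*v=e_1$. Then $e_1v=v$, and we can apply the construction of Blackadar and Cuntz for scaling elements \cite{BC}. The element $s=v+(1-e_1)^{1/2}$ is an isometry, and $p=1-ss^*$ is a projection in $\her(e_1)$. Since $ws=0$ we have $wp=w$, so $p$ covers $K\cap Z$.

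Apply Step 1 in $B/I$ to the images of $M$ and $\ol{f_0B}$, and lift. We obtain a positive $f_1\in\her(f_0)$, covering $K\cap Z$, such that for each $\pi\in K\cap Z$ some vector $\xi$ of $M$ has $\|\pi(p_{f_1})\xi\|<\delta\|\xi\|$. Choose a positive $f_2\in\her(f_0)\cap I$ covering the compact set $K\setminus\supp f_1$, and let $N'=\ol{(f_1+f_2)B}$. Then $p_{N'}=p_{N'}f$, and $\pi(p_{N'})=\pi(p_{f_1})$ for $\pi\in Z$. So \eqref{star} holds with the roles of $M$ and $N$ exchanged.

\emph{Step 3: the general case.}
Let $e_0\lhd e$ in $M$ cover $K$, let $f\in N$ peak on $L$, and put
\[
L_1=\{\sigma:\|\sigma(ef)\|\ge\delta\},\qquad c=\delta^2/2 .
\]
Lemma~\ref{form} gives $R\subseteq N$ covering $L_1$ with $p_Re^2p_R\ge cp_R$. From a square-zero element of $R\cap R^*$ we obtain orthogonal $r,r'\in R$ that peak on $L_1$ and have the same support. The set
\[
K_1=\{\pi\in K:\pi(e_0(\delta^2-r'^2)e_0)\le0\}
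\]
is compact, and it is covered by both $e_0$ and $r$. By Step 2 there are $M_2\subseteq\ol{e_0B}$ and $R_2\subseteq\ol{rB}$, covering $K_1$, with $\|p_{R_2}p_{M_2}\|\le\delta c/2$. Take $\tau\in R_2\cap M_2^*$ as in Theorem~\ref{tv}(b), and put
\[
t=e^2\tau,\qquad M_1=(1+\delta t)\,\ol{e_0B}\subseteq M .
\]
The element $\tau^*(1+\delta t)p_{M_2}=\tau^*p_{M_2}+\delta\tau^*e^2\tau$ has norm at least $\delta c/2$ in each $\pi\in K_1$. So for $\pi\in K_1$, some vector of $M_1$ is not killed by $\pi(r)$. For $\pi\in K\setminus K_1$, there is a unit vector $\xi_0$ of $\ol{e_0B}$ with $\|\pi(r')\xi_0\|<\delta$, and then $\xi=\pi(1+\delta t)\xi_0$ satisfies $\|\pi(r')\xi\|<4\delta\|\xi\|$.

Lemma~\ref{form} therefore applies to the sequence $nr^2+16\delta^2-r'^2$. It gives $n$, and $M'\subseteq M_1$ covering $K$, such that
\begin{equation}\label{dominate}
\|\sigma(r')\xi\|^2\le n\|\sigma(r)\xi\|^2+16\delta^2\|\xi\|^2
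\end{equation}
for every $\sigma$ and every vector $\xi$ of $M'$.

Let $\sigma\in L$. If $\sigma\notin L_1$, take a unit vector $\zeta$ fixed by $\sigma(f)$. Then $\|\sigma(e)\zeta\|<\delta$, and so every vector $\xi=\sigma(1+\delta t)\xi_0$ of $M_1$ satisfies $|\langle\xi,\zeta\rangle|\le2\delta\|\xi_0\|\le4\delta\|\xi\|$. If $\sigma\in L_1$, take a unit vector $\zeta'$ fixed by $\sigma(r')$. By \eqref{dominate} and the Riesz representation theorem, there are $\alpha$ and $\beta$, with $\|\beta\|\le1$, such that
\[
\langle\xi,\zeta'\rangle=\langle\sigma(r)\xi,\alpha\rangle+4\delta\langle\xi,\beta\rangle
\]
for all vectors $\xi$ of $M'$. Then $\zeta=\zeta'-\sigma(r)\alpha$ is a vector of $N$ with $\|\sigma(p_{M'})\zeta\|\le4\delta$, and $\|\zeta\|\ge1$ because $rr'=0$. In both cases \eqref{star} holds with $5\delta$ in place of $\delta$.
\end{proof}

\subsection{Weights of Ideals}

Let $A$ have finite index over $B$, with bound $\kappa$. Several irreducible representations of $A$ may lie over a single one of $B$, and an element of $B$ may detect a given $a\in A$ in only some of them. The next lemma will show that boundedly many elements of $B$, chosen in turn, detect $a$ wherever it is large.

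Fix $\eps\in(0,1)$ and put $c=\eps/4\kappa$. For an ideal $J$ of $A$, the element $v_J=E(1-z_J)$ is central in $B^{**}$, so $\pi(v_J)$ is a number in $[0,\kappa]$ for each $\pi\in\wh B$. For a positive contraction $a\in A$, define
\[
T(J,a)=\{\pi\in\wh B:\|\pi(E(z_Ja))\|\ge\eps\},\qquad
v(J,a)=\inf_{\pi\in T(J,a)}\pi(v_J).
\]
The number $v(J,a)$ is at most $\kappa$, unless $T(J,a)$ is empty, in which case it is $\infty$. It does not decrease when $J$ is enlarged, or when $a$ is replaced by $bab^*$ for a contraction $b\in B$.

\begin{lemma}\label{weight}
\begin{enumerate}[\rm (a)]
\item The set $T=T(J,a)$ is compact. If it is empty, then $\|z_Ja\|<\eps$.
\item Suppose that $T\neq\emptyset$, and that $e\in B_+$ satisfies $p_ea=a$. There is a right ideal $H\subseteq\ol{eB}$, covering $T$, with the following property. If $r\in H$ peaks on $T$, and if $J'$ is the ideal generated by $J$ and $(rar-c)_+$, then
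\[
v(J',a)\ge v(J,a)+\eps/4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ run through an increasing approximate unit for $J$, and put $g=E(z_Ja)$.

(a) The elements $E(a^{1/2}(1-u)a^{1/2})$ of $B$ decrease to $g$, so $g$ is upper semicontinuous on the quasi-state space of $B$. By Bauer's maximum principle, the spectrum of a quotient $B/I$ meets $T$ if and only if the compact set of quasi-states $\psi$ with $\psi(I)=0$ and $\psi(g)\ge\eps$ is nonempty. So if every member of a decreasing net of closed sets meets $T$, then their intersection does too. Thus $T$ is compact. If $T$ is empty, the case $I=0$ gives $\|z_Ja\|\le\|g\|<\eps$.

(b) Put $t=v(J,a)$ and
\[
y_u=E(a)+E\bigl((1-a)^{1/2}u(1-a)^{1/2}\bigr)-t-\tfrac34\eps .
\]
These elements increase to $g+v_J-t-\frac34\eps$. Since $g=p_egp_e$, Lemma~\ref{form} gives $u$, and $H\subseteq\ol{eB}$ covering $T$, with $p_Hy_up_H\ge0$.

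Let $r$ and $J'$ be as in the statement, and let $\pi\in T(J',a)\subseteq T$. We must show that $\pi(v_{J'})\ge t+\eps/4$, and we may assume that $\pi(v_J)<t+\eps/4$. Then $\pi(y_u)\le\pi(g)-\eps/2$, and therefore $\|\pi(rgr)\|\ge\eps/2$. On the other hand
\[
rgr=E(z_{J'}rar)+E\bigl((z_J-z_{J'})rar\bigr)\le\kappa c+v_{J'}-v_J .
\]
Hence $\pi(v_{J'})\ge\pi(v_J)+\eps/4\ge t+\eps/4$.
\end{proof}

\subsection{General Position in a Correspondence}

\begin{proposition}\label{mixed}
Let $B$ have the Global Glimm Property, and let $X$ be a correspondence from $B$ to $C$ for which $\Compact(X)$ has finite index over $B$ through the given action. Let right ideals $M\subseteq B$ and $N\subseteq C$ cover compact sets $K$ and $L$. Given $\xi\in X$ and $\delta>0$, there are right ideals $M'\subseteq M$ and $N'\subseteq N$, covering $K$ and $L$, with $\|p_{M'}\xi p_{N'}\|\le\delta$ in $X^{**}$.
\end{proposition}

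\begin{proof}
Assume that $\|\xi\|\le1$ and $\delta<1$. We use Lemma~\ref{weight} for $A=\Compact(X)$ and $\eps=\delta^2/2$. Suppose that $\|p_M\xi p_N\|\le\theta$, where $\delta\le\theta\le1$. We shall find $M'$ and $N'$ with $\|p_{M'}\xi p_{N'}\|^2\le\theta^2-c/4$. Finitely many repetitions then prove the proposition.

Let $f\in N$ peak on $L$. Start with $M_0=M$ and $J_0=0$. Given $M_k$ and $J_k$, choose $e_k'\lhd e_k$ in $M_k$ covering $K$, and put
\[
a_k=\theta_{e_k\xi f,\,e_k\xi f},\qquad T_k=T(J_k,a_k).
\]
If $T_k$ is empty, stop. Otherwise take $H$ from Lemma~\ref{weight}(b). By Proposition~\ref{gp} there are $H'\subseteq H$ and $M_{k+1}\subseteq\ol{e_k'B}$, covering $T_k$ and $K$, with $\|p_{H'}p_{M_{k+1}}\|\le c/4$. Let $r_k\in H'$ peak on $T_k$, so that
\begin{equation}\label{almost}
r_k^2+p_{M_{k+1}}\le1+c/4 ,
\end{equation}
and let $J_{k+1}$ be generated by $J_k$ and $(r_ka_kr_k-c)_+$. Since $a_{k+1}=e_{k+1}a_ke_{k+1}$, the number $v(J_k,a_k)$ increases by at least $\eps/4$ at each stage. So the process stops, at stage $n$ say.

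Each $\sigma\in L$ induces representations of $A$ and $B$ on $X\otimes_CH_\sigma$, and we regard $\xi$ as an operator from $H_\sigma$ to that space. We claim that there is a unit vector $\zeta$ of $N$ with
\[
\|e_n\xi\zeta\|^2<\theta^2-c/4 .
\]
If $J_n$ acts as zero, then $a_n$ acts with norm less than $\eps\le\theta^2-c/4$, and a vector fixed by $\sigma(f)$ will do. Otherwise some $r_ka_kr_k$ with $k<n$ acts with norm greater than $c$. So there is a unit vector $\zeta$ in the range of $\sigma(f)$ such that $\eta=e_k\xi\zeta$ has $\|r_k\eta\|^2>c$. We have $\|\eta\|\le\theta$ and $e_n\xi\zeta=e_n\eta$, and so by \eqref{almost},
\[
\|e_n\xi\zeta\|^2\le\|p_{M_{k+1}}\eta\|^2<\theta^2+c/4-c .
\]
This proves the claim. Now obtain $N'$ from Lemma~\ref{form} applied to $\theta^2-c/4-\langle e_n\xi,e_n\xi\rangle$, and put $M'=\ol{e_n'B}$.
\end{proof}

\subsection{Permanence of the Global Glimm Property}

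\begin{theorem}\label{glimm}
If $A$ has finite index over $B$, and $B$ has the Global Glimm Property, then so does $A$.
\end{theorem}

\begin{proof}
We show first that the conclusion of Proposition~\ref{gp} holds in $A$. Let $N_1,N_2\subseteq A$ cover compact sets $L_1,L_2$, let $x\in N_1$ peak on $L_1$, and let $\eta>0$. We use Lemma~\ref{weight} with $\eps=1/2$, $a=x^2$ and $e=E(a)$.

Starting from $J_0=0$, repeat the following for as long as $T(J_k,a)$ is nonempty. Take $H$ from the lemma. Use Proposition~\ref{mixed}, with $X=A$, to shrink $H$ and $N_2$ so that they still cover $T(J_k,a)$ and $L_2$, and so that $\|p_Hxp_{N_2}\|\le\eta$. Let $r_k\in H$ peak on $T(J_k,a)$, and let $J_{k+1}$ be generated by $J_k$ and $(r_kar_k-c)_+$.

The process stops after $n\le8\kappa+1$ stages, and by Lemma~\ref{weight}(a) no $\sigma\in L_1$ vanishes on $J_n$. So the element $y=\sum_kxr_k^2x$ has $\|\sigma(y)\|>c$ for all $\sigma\in L_1$. The right ideal $N_1'=\ol{(y-c)_+A}\subseteq N_1$ thus covers $L_1$. Since $cp_{N_1'}\le y$, we have $\|p_{N_1'}p_{N_2}\|^2\le n\eta^2/c$, which is as small as we please.

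Now let $N\subseteq A$ cover a compact set $L$. By the above there are $e_1,e_2\in N$, peaking on $L$, with $\|e_1e_2\|<1$. The orthogonal elements $b_\pm=(e_1-e_2)_\pm$ both cover $L$. So there are $v_1,\dots,v_n\in b_+Ab_-$ such that $L$ lies in the union of the compact sets $K_i=\{\sigma:\|\sigma(v_i)\|\ge1\}$. Treating one pair at a time, we find right ideals $R_i\subseteq\ol{v_iA}$ covering $K_i$, with $\|p_{R_i}p_{R_j}\|\le1/n$ for $i\ne j$.

If $d_i\in R_i$ is positive and covers $K_i$, then so does $d_iv_i$. Functional calculus turns $d_iv_i$ into a contraction $t_i\in R_i\cap\ol{Ab_-}$ that has norm one throughout $K_i$. The sum $t=\sum t_i$ is a square-zero element of $N\cap N^*$. It covers $L$, since $\|\sigma(p_{R_i}t)\|\ge1/n$ for $\sigma\in K_i$.
\end{proof}

\begin{corollary}\label{uniform}
If $A$ has finite index over a pure $C^*$-algebra $B$, then there is $n\in\mathbb N$ such that
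\begin{equation}\label{U}
\text{for all $x'\ll x$ in $\Cu(A)$ there is $y$ with $2y\le x$ and $x'\le ny$.}
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $A$ and $B$ are stable. Let us check that $\ell^\infty(B)$ has the Global Glimm Property. Given a positive contraction $a\in B$ and $\eps>0$, pureness provides $b\geq 0$ and $\eta>0$ with
\[
2[b]\le[(a-\eps)_+]\quad\text{and}\quad[(a-2\eps)_+]\le3[(b-2\eta)_+].
\]
Let $g\colon[0,\infty)\to[0,1]$ be continuous, zero on $[0,\eta]$ and one on $[2\eta,\infty)$. R{\o}rdam's lemma gives contractions $t_1,t_2\in\ol{(a-\eps)_+B}$ with $t_i^*t_j=\delta_{ij}g(b)$, and contractions $d_1,d_2,d_3\in\ol{(b-2\eta)_+B}$ with $\sum d_j^*d_j=(a-3\eps)_+$. Then $w=t_1t_2^*\in\her((a-\eps)_+)$ has square zero, and $(a-3\eps)_+=\sum d_j^*t_1^*wt_2d_j$. All the bounds here are independent of $a$, so the construction can be carried out coordinatewise in $\ell^\infty(B)$.

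By Theorem~\ref{glimm}, $\ell^\infty(A)$ has the Global Glimm Property too. If \eqref{U} failed for every $n$, there would be positive contractions $a_n$ such that it fails, with constant $n$, for $[(a_n-1/2)_+]\ll[a_n]$. Theorem~\ref{tv}(a), applied to $(a_n)\in\ell^\infty(A)$, rules this out.
\end{proof}

\section{Comparison up to a Small Remainder}\label{sec-ranks}

Throughout this section $A$ is a stable $C^*$-algebra that satisfies \eqref{U}. By iteration, for every $N$ there is $n_N$ with the following property: for all $x'\ll x$ there are $y'\ll y$ with $Ny\le x$ and $x'\le n_Ny'$.

We record a consequence of (O5) and (O6). If $w'\ll w\le x$ and $u'\ll u\le x$, then there is $s$ with
\begin{equation}\label{rem}
s\le w,\qquad u'+s\le x\qquad\text{and}\qquad w'\ll u+s .
\end{equation}

\subsection{Division of Ranks}

For traces, rather than quasitraces, Thiel \cite{Thiel} has shown that the Global Glimm Property alone allows ranks to be divided. His argument uses the additivity of traces. The following lemma takes its place here.

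\begin{lemma}\label{thin}
For $y'\ll y$ and $\eps>0$ there are $u'$ and $u$ with $y'\le u'\ll u\le y$ and $\wh u\le\wh{u'}+\eps\wh y$.
\end{lemma}

\begin{proof}
Write $y=[b]$, and choose $a\lhd h$ in $\her(b)$ with $y'\le[a]$. Put $\beta(h)=[h-h^2]$. We shall replace $h$ by an element $h'\in\her(b)$ with $a\lhd h'$ and
\[
\wh{\beta(h')}\le\frac{n+1/2}{n+1}\,\wh{\beta(h)} .
\]
After enough repetitions $\wh{\beta(h)}\le\eps\wh y$. We may then take $u=[h]$ and $u'=[(h-1/2)_+]$, since $u\le u'+\beta(h)$.

Let $h_1=g(h)$, where $g$ is zero on $[0,1/3]$, one on $[2/3,1]$, and linear in between. Then $\beta(h_1)\ll\beta(h)$. By \eqref{U} and R{\o}rdam's lemma there are $r_0\lhd r$ in $\her(h-h^2)$ with $2[r]\le\beta(h)$ and $\beta(h_1)\le n[r_0]$. Put $h'=(1-r)h_1(1-r)$. Since $ra=0$, we have $a\lhd h'$. Moreover
\[
h'-h'^2=(1-r)\bigl(h_1-h_1^2+h_1(2r-r^2)h_1\bigr)(1-r).
\]
This formula shows that $\beta(h')\le n[r_0]+[r]$. It also shows that $h'-h'^2$ lies in $\her(h-h^2)$ and is orthogonal to $r_0$, so that $\beta(h')+[r_0]\le\beta(h)$. Hence $(n+1)\beta(h')\le n\beta(h)+[r]$, which gives the required estimate.
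\end{proof}

\begin{lemma}\label{divide}
For $x'\ll x$ and $N\ge1$ there are $w'\ll w$ with $Nw\le x$ and $\wh{x'}\le3N\wh{w'}$.
\end{lemma}

\begin{proof}
Call $\eps>0$ \emph{admissible} if for all $x'\ll x$ there is $w$ with $Nw\le x$ and $\wh{x'}\le N\wh w+\eps\wh x$. Certainly $1$ is admissible. Suppose that $\eps$ is, and let $x'\ll x_1\ll x$, $\eta>0$ and $n=n_N$. By Lemma~\ref{thin} there are $u'\ll u$ with
\[
Nu\le x,\qquad x_1\le nu',\qquad N\wh u\le N\wh{u'}+\eta\wh x .
\]
By \eqref{rem} there are $s'\ll s\le x_1$ with $Nu'+s\le x$ and $x'\le Nu+s'$. Note that $(n+1)s\le n(u'+s)\le nx$. Choose $w$ for the pair $s'\ll s$. Then $N(u'+w)\le x$, and
\[
\wh{x'}\le N(\wh{u'}+\wh w)+\Bigl(\eta+\frac{n\eps}{n+1}\Bigr)\wh x .
\]
It follows that every $\eps>0$ is admissible.

Now let $x'\ll x_1\ll x_2\ll x$ and $n=n_{2N}$. Choose $u'\ll u''\ll u$ with $2Nu\le x$ and $x_2\le nu'$. By (O5) there is $t\ge Nu''$ with $Nu'+t\le x\le Nu''+t\le2t$. By (O6) and (O7) there are $s'\ll s\le t$ with $s\le2x_2$ and $x_1\le2s'$. Since $1/2n$ is admissible, there is $v$ with $Nv\le s$ and $\wh{s'}\le N\wh v+\wh{u'}$. Then $w=u'+v$ satisfies $Nw\le x$ and $\wh{x_1}\le2N\wh w$. Finally (F1) provides $w'$.
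\end{proof}

\subsection{Approximate Comparison}

\begin{lemma}\label{match}
Let $\rho=193/196$. If $x'\ll x$ and $\wh x\le\wh y$, then there is $s\le x$ with $x'\ll y+s$ and $\wh s\le\rho\wh x$.
\end{lemma}

\begin{proof}
Let $x'\ll x_1\ll x=[b]$. The $2$-quasitraces $\tau$ of norm at most one on $\her(b)$ form a compact convex set $Q$. Their dimension functions $d_\tau$ are the restrictions of the functionals with $\lambda(x)\le1$; see \cite{BH,ERS}. Choose a positive contraction $a\in C^*(b)$ with $d_\tau(x_1)\le\tau(a)\le d_\tau(x)$ for all $\tau\in Q$.

For $w'\ll w\le x,y$, the function $\tau\mapsto d_\tau(w')-\tau(a)$ is bounded, affine and lower semicontinuous on $Q$. By Theorem~\ref{edwards} and the hypothesis, the supremum of these functions is nonnegative. By the minimax theorem some convex combination of them, with rational coefficients, exceeds $-1/8$ everywhere. So there are $w_i'\ll w_i\le x,y$, for $i=1,\dots,k$, with
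\begin{equation}\label{average}
\wh{x_1}\le\frac1k\sum_{i=1}^k\wh{w_i'}+\frac18\wh x .
\end{equation}

Starting from $u_0'=u_0=0$, we shall construct $u_i'\ll u_i\le x,y$ such that
\[
\wh{u_i}\le\frac{i}{16k}\,\wh x\qquad\text{and}\qquad
\sum_{j\le i}\wh{w_j'}\le48k\,\wh{u_i'}+\frac i8\,\wh x .
\]
Choose $u_{i-1}'\ll u''\ll u_{i-1}$. Applying \eqref{rem} first in $x$ and then in $y$, we find $t'\ll t$ with $u''+t\le x,y$ and $w_i'\le2u_{i-1}+t'$. By Lemma~\ref{divide} there are $v'\ll v$ with $16kv\le t$ and $\wh{t'}\le48k\wh{v'}$. Put $u_i=u''+v$ and $u_i'=u_{i-1}'+v'$.

From \eqref{average} we now get $\wh{x_1}\le48\wh{u_k'}+\wh x/4$. By \eqref{rem} there is $s\le x_1$ with $u_k'+s\le x$ and $x'\ll u_k+s\le y+s$. Finally
\[
49\,\wh s\le48\bigl(\wh s+\wh{u_k'}\bigr)+\tfrac14\wh x\le\tfrac{193}4\,\wh x .\qedhere
\]
\end{proof}

\begin{proposition}\label{approx}
Let $C_0=784$. If $x'\ll x$ and $C_0\wh x\le\wh y$, then for every $\eps>0$ there is $s\le x$ with $x'\ll y+s$ and $\wh s\le\eps\wh x$.
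\end{proposition}

\begin{proof}
Choose $m\ge1$ with $\rho^m\le\eps$, and let $x'\ll s_0\ll x$. By (F1) and Lemma~\ref{divide} there is $w$ with $2mw\le y$ and $\wh{s_0}\le(12m/C_0)\wh w$. Let $k_j=\lceil12m\rho^j/C_0\rceil$. Since $C_0=12/(1-\rho)$, we have $k_0+\dots+k_{m-1}\le2m$. Successive applications of Lemma~\ref{match} give $s_0\ge s_1\ge\dots\ge s_m$ with
\[
\wh{s_j}\le\rho^j\wh{s_0}\le k_j\wh w\qquad\text{and}\qquad x'\ll(k_0+\dots+k_{j-1})w+s_j .
\]
Take $s=s_m$.
\end{proof}

\section{Permanence of Pureness}\label{sec-pure}

In Sections~\ref{sec-prep} and \ref{sec-absorb}, $A$ has finite index, with bound $\kappa$, over a pure algebra $B$, and both algebras are stable. We denote by $F$ the Hilbert module of Lemma~\ref{dual}. Its bidual is $A^{**}$, with inner product $E(\xi^*\eta)$.

\subsection{Two Approximation Lemmas}\label{sec-prep}

The first lemma produces elements of $B$ that are small when viewed in $A$.

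\begin{lemma}\label{small}
Let $y\in\Cu(A)$ be full, let $u\in A$ be a positive contraction, let a right ideal $M\subseteq B$ cover a compact set $K$, and let $\delta>0$. There is a diagonal matrix $r$, with entries in $M$, that peaks on $K$ and satisfies $[(ru^2r-\delta)_+]\le y$.
\end{lemma}

\begin{proof}
Write $y=[b]$ with $\|b\|\le1$. By Theorem~\ref{glimm}, $b$ has infinite rank in every irreducible representation of $A$. Let $\pi\in K$, let $\zeta$ be a unit vector of $M$, and let $p\in B^{**}$ be the corresponding minimal projection.

Every nonzero projection $p'\in A^{**}$ below the image of $p$ satisfies $p'\le E(p')\in\mathbb Cp$, and hence $E(p')\ge p$. So the image of $p$ is a sum of at most $\kappa$ minimal projections. The range projection $q$ of $up$ is therefore a finite sum of minimal projections, and there is a partial isometry $v\in A^{**}$ with $v^*v=q$ and $vv^*\le p_b$.

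Approximate $v$ using Kaplansky's theorem, and multiply on the left by a high root of $b$. This gives contractions $w\in\ol{bA}$ with $\|q(1-w^*w)q\|$ arbitrarily small. So we may choose $w$ with
\[
\bigl\langle\pi\bigl(E(u(1-w^*w)u)\bigr)\zeta,\zeta\bigr\rangle<\delta/2 .
\]
For fixed $w$, the existence of such a vector $\zeta$ is an open condition on $\pi$. By local compactness and Lemma~\ref{form}, there are compact sets $K_1,\dots,K_k$ whose union contains $K$, right ideals $M_i\subseteq M$ covering $K_i$, and contractions $w_i\in\ol{bA}$, such that
\[
p_{M_i}u(1-w_i^*w_i)up_{M_i}\le p_{M_i}E\bigl(u(1-w_i^*w_i)u\bigr)p_{M_i}\le\delta/2 .
\]
Proposition~\ref{mixed} applies to $F$ as a correspondence from $B$ to $B$. So we may shrink the $M_i$ until $\|p_{M_i}uw_i^*w_jup_{M_j}\|\le\delta/2k$ for $i\ne j$. Let $r_i\in M_i$ peak on $K_i$, and let $r$ be the diagonal matrix with these entries. The row $V=(w_1ur_1,\dots,w_kur_k)$ satisfies $\|V^*V-ru^2r\|\le\delta$ and $VV^*\in\her(b)$.
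\end{proof}

In the absence of a quasi-basis, the central element $E(1)$ and its counterpart for $\Compact(F)$ are only semicontinuous. The second lemma passes to subquotients on which they are almost constant. Kajiwara, Pinzari and Watatani \cite{KPW} relate continuity of these elements to compactness of the left action, and the lemma is an approximate version of that relation.

\begin{lemma}\label{strata}
Let $Q$ have finite index over $P$ with bound $\kappa$. Let $\delta>0$, and let $n\ge3\kappa/\delta^2$ be an integer. There are ideals $I_0\supseteq I_1\supseteq\dots\supseteq I_n=0$ of $P$, with $E(Q)\subseteq I_0$, such that for $i<n$ and every positive contraction $e\in I_i$ there is a positive contraction $u\in Q$ with
\[
\|(1-u)^{1/2}ez_{I_{i+1}}\|<\delta .
\]
\end{lemma}

\begin{proof}
Put $\eta=\delta^2/3$, and let $I_i$ be generated by the elements $(E(u)-i\eta)_+$, for positive contractions $u\in Q$. The central element $v=E(1)$ of $P^{**}$ is at least $i\eta$ on $1-z_{I_i}$, and at most $(i+1)\eta$ on $z=z_{I_{i+1}}$. Along an approximate unit of $Q$, the elements $e((i+1)\eta-E(u))e$ of $P$ therefore decrease to an element that is at most $\eta$. By Dini's argument on the quasi-state space, one of them is at most $2\eta$. For this $u$,
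\[
ze(1-u)ez\le ze(v-E(u))e\le2\eta<\delta^2 .\qedhere
\]
\end{proof}

\subsection{Absorbing the Remainder}\label{sec-absorb}

\begin{proposition}\label{absorb}
There is a chain of ideals $A=L_0\supseteq L_1\supseteq\dots\supseteq L_\ell=0$, whose length $\ell$ depends only on $\kappa$, with the following property. Let $y\in\Cu(A)$ be full, let $k<\ell$, and let $x\ll x^+$ in $\Cu(L_k)$. Then there is $\eps>0$ such that, whenever $s'\ll s\le x$ and $\wh s\le\eps\wh x$, there is $s''\le s$ in $\Cu(L_{k+1})$ with $s'\le y+s''$.
\end{proposition}

\begin{proof}
Put $\delta=1/(20\kappa^2)$ and $n=\lceil3\kappa/\delta^2\rceil$. Lemma~\ref{strata} gives ideals $I_i$ of $B$ when applied to $A$ over $B$, and ideals $J_j$ of $A$ when applied to $\Compact(F)$ over $A$. Here $J_0=A$, while $z_{I_0}$ acts as zero on $A$. The ideals
\[
L_{j,i}=\{a\in J_j: aAz_{J_{j+1}}z_{I_i}=0\}\qquad(0\le j<n,\ 0\le i\le n)
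\]
decrease from $L_{j,0}=J_j$ to $L_{j,n}=J_{j+1}$. Together they form a chain of length $\ell=n^2$. We shall verify the property for $L_{j,i}\supseteq L_{j,i+1}$, writing $z=z_{J_{j+1}}$ and $p=z_{I_{i+1}}$.

\emph{Choice of $\eps$.}
Choose $e_0\lhd e$ in $L_{j,i}$ with $x\le[e_0]$, and put $q=zp_{e_0}$. Since $B$ is stable, every positive element of $\Compact(F)$ is a limit of operators $\theta_{m,m}$. So by Lemma~\ref{strata} there is $m\in A$ with $\|m\|_F\le1$ and
\begin{equation}\label{frame}
\|q(1-\theta_{m,m})q\|<\delta^2 .
\end{equation}
We have $zemz_{I_i}=0$. By Dini's theorem in $A/J_{j+1}$, it follows that $\|qm(1-f)\|\to0$ as $f$ runs through an approximate unit for $I_i$. As $q\theta_{m,m}q=\theta_{qm,qm}$, we may replace $m$ by $mf$ without affecting \eqref{frame}, for suitable $f\lhd f_1\lhd f_2$ in $I_i$.

By Lemma~\ref{strata} again, there is a positive contraction $u\in A$ with $\|(1-u)f_2p\|\le\delta$. Apply Lemma~\ref{small} to $M=\ol{f_1B}$ and $K=\{\pi:\|\pi(f_1)\|\ge1/2\}$. We obtain $r$ with
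\[
f_2r=r\qquad\text{and}\qquad[(ru^2r-\delta)_+]\le y .
\]
The element $r_0=(r-1+\delta)_+$ covers $K$, and $[f]\ll[(f_1-1/2)_+]$. So $[f]\le N[r_0]$ in $\Cu(B)$ for some $N\ge1$. Put $\eps=1/3N$.

\emph{Comparison in $B$.}
Let $s'\ll s\le x$ with $\wh s\le\eps\wh x$. Choose $a_0\lhd a\lhd a_1$ in $\her(e_0)$ with $s'\le[a_0]$ and $[a_1]\ll s$. By (F2) there is $l\ge1$ with $2Nl[a_1]\le l[e_0]$. So there is an $l\times2Nl$ matrix $d$ over $\ol{e_0A}$ with $d^*d=a^2\otimes1_{2Nl}$.

Consider the matrices $dgm$ over $F$, where $1-g$ is a positive contraction in $J_{j+1}$. Along an approximate unit they converge weak-$*$ to $dzm$, which is a contraction over $F^{**}$ with entries in $qA^{**}$. By \eqref{frame} and the Hahn--Banach theorem, a convex combination $g$ satisfies $\|(1-\theta_{m,m})^{1/2}dgm\|_F\le2\delta$. In other words
\[
\|b\otimes1_{2Nl}-S^*S\|\le4\delta^2,\qquad\text{where } b=E(m^*ga^2gm),\quad S=E(m^*dgm).
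\]
The matrix $S$ has $l$ rows, and its entries lie in $fB$. Hence
\[
2Nl\,[(b-4\delta^2)_+]\le l[f]\le Nl[r_0].
\]
Since $\Cu(B)$ is almost unperforated, $(b-4\delta^2)_+\precsim r_0$. By R{\o}rdam's lemma there is a contractive column $t$ over $B$ with $p_{r_0}t=t$ and $\|(1-t^*t)b^{1/2}\|\le3\delta$. Since $m^*ga^2gm\le b$, we get
\begin{equation}\label{t}
\|(1-r)t\|\le\delta\qquad\text{and}\qquad\|(1-t^*t)m^*ga\|\le3\delta .
\end{equation}
Put $W=urt$ and $c=(W^*W-\delta)_+$. Since $WW^*\le ur^2u$, we have $[c]\le y$.

\emph{Return to $A$.}
Let $\tilde z\in A^{**}$ be the central support of $zp$, and put $q_0=\tilde zp_{a_0}\le q$. Let $\xi$ be a nonzero partial isometry in $q_0A^{**}p$, and put $\zeta=m^*\xi$. Then $\xi=ga\xi$, and so \eqref{t} gives
\[
\|W\zeta\|\ge\|pf_2urt\zeta\|\ge\|rtp\zeta\|-\delta\ge\|tp\zeta\|-2\delta\ge\|p\zeta\|-5\delta .
\]
Since $p$ is central in $B^{**}$ and $\zeta p=\zeta$, we have $E(p\zeta)=E(\zeta)$. So by \eqref{frame},
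\[
\kappa^2\|p\zeta\|^2\ge\|E(m^*\xi)\|^2\ge(1-\delta^2)\|E(\xi^*\xi)\|\ge 9/16 .
\]
Thus $\|Wm^*\xi\|\ge3/(4\kappa)-5\delta\ge1/(2\kappa)$.

Every nonzero subprojection of $q_0$ dominates the range projection of some such $\xi$, because $q_0\le\tilde z$. By the spectral theorem, $q_0mW^*Wm^*q_0\ge q_0/(4\kappa^2)$, and so $q_0mcm^*q_0\ge q_0/(5\kappa^2)$. It follows that the element
\[
h=\bigl(a_0^2-5\kappa^2a_0mcm^*a_0\bigr)_+\in\her(a_0)
\]
satisfies $h\tilde z=0$. Hence $h\in L_{j,i+1}$. We have $[h]\le s$ and $s'\le[a_0^2]\le[c]+[h]\le y+[h]$, as required.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{up}
If $A$ has finite index over a pure $C^*$-algebra, then $A$ is pure.
\end{theorem}

\begin{proof}
We may assume that both algebras are stable. By Corollary~\ref{uniform} the results of Section~\ref{sec-ranks} apply to $A$. Let $\ell$ be as in Proposition~\ref{absorb}, and put $D=12\ell C_0$. We claim that
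\begin{equation}\label{controlled}
D\wh x\le\wh y\quad\Longrightarrow\quad x\le y .
\end{equation}

Let $x'\ll x_0\ll x$. By (F1) and Lemma~\ref{divide} there is $w$ with $2\ell w\le y$ and $C_0\wh{x_0}\le\wh w$. Replace $A$ by the ideal that $w$ generates. This ideal contains $x_0$ and has the same bound $\kappa$, and its functionals extend to $\Cu(A)$. So we may assume that $w$ is full.

We shall construct $x_k\le x_0$ in $\Cu(L_k)$ with $x'\ll2kw+x_k$. Given $x_k$, choose $x_k''\ll x_k'\ll x_k$ with $x'\ll2kw+x_k''$. Take $\eps$ from Proposition~\ref{absorb}, applied to $w$ and $x_k'$. Proposition~\ref{approx} gives $s'\ll s\le x_k'$ with $x_k''\le w+s'$ and $\wh s\le\eps\wh{x_k'}$. Then $s'\le w+x_{k+1}$ for some $x_{k+1}\le s$ in $\Cu(L_{k+1})$. At the end $x_\ell=0$, and so $x'\le2\ell w\le y$. This proves \eqref{controlled}.

If $x<_sy_0,\dots,y_D$, then $\wh x\le\wh{y_j}$ for each $j$, and so $x\le y_0+\dots+y_D$ by \eqref{controlled}. If $x'\ll x$ and $k\ge1$, then Lemma~\ref{divide} and \eqref{controlled} give $w$ with $kw\le x$ and $x'\le3Dkw$. So $A$ is $(D,3D)$-pure, and Theorem~\ref{reduction} completes the proof.
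\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}[\rm (a)]
\item Let $X$ be a correspondence from $B$ to $C$ that is full over $C$ and has a local adjoint. If $B$ is pure, then so is $C$.
\item Let $B\subseteq A$ be the range of a conditional expectation of finite Pimsner--Popa index. Then $A$ is pure if and only if $B$ is pure.
\end{enumerate}
Both statements also hold for the Global Glimm Property.
\end{theorem}

\begin{proof}
In (a), the algebra $\Compact(X)$ is Morita equivalent to $C$ and has finite index over $B$. In (b), $A$ has finite index over $B$, while $\Compact(F)$ has finite index over $A$ and is Morita equivalent to $B$. Apply Theorems~\ref{up} and \ref{glimm}.
\end{proof}

\section{Examples}\label{sec-ex}

For exact algebras the theorem can be stated in terms of strict comparison alone, with no restriction on the trace simplex.

\begin{corollary}
Let $B\subseteq A$ be an inclusion of exact $C^*$-algebras with a conditional expectation of finite Pimsner--Popa index. Suppose that one of them has the Global Glimm Property; for instance, suppose that it is simple and non-elementary. Then $A$ has strict comparison if and only if $B$ does.
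\end{corollary}

\begin{proof}
Both algebras have the Global Glimm Property, by Theorem~\ref{main}. Thiel \cite{Thiel} has shown that an exact algebra with this property is pure if and only if it has strict comparison. Apply Theorem~\ref{main} once more.
\end{proof}

\begin{example}
Let a discrete group $G$ act on a $C^*$-algebra $D$, and let $H$ be a subgroup of finite index. The canonical expectation from $D\rtimes_rG$ onto $D\rtimes_rH$ satisfies $a\le[G:H]\,E(a)$ for $a\ge0$. So one of these crossed products is pure exactly when the other is. In particular, pureness of $C^*_r(G)$ depends only on the abstract commensurability class of $G$. In \cite[Theorem A]{Bell}, pureness of $C^*_r(G)$ is obtained under the stronger assumption that $C^*_r(H)$ is selfless.
\end{example}

\end{document}
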